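# A short proof of the Hagen–Susse factor system theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagen and Susse gave three conditions on a proper cocompact action on a CAT(0) cube complex, each of which yields a factor system, and showed that one of them is necessary. We give a short proof of their whole theorem from the basic properties of hyperplanes and gates. The main step shows that a factor system exists exactly when links in the crossing graph satisfy the descending chain condition.

## 1. Introduction

Throughout, a group $G$ acts properly and cocompactly by cubical automorphisms on a proper (that is, locally finite) CAT(0) cube complex $X$. Convex subcomplexes are nonempty, and two of them are *parallel* if the same hyperplanes cross them. We write $\mathfrak g_F$ for the gate map onto $F$, $N(h)$ for the carrier of a hyperplane $h$, $\operatorname{Stab}$ for stabilisers in $G$, and $K^g=gKg^{-1}$.

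The *hyperclosure* $\mathfrak F$ is the smallest family of convex subcomplexes that contains $X$ and all combinatorial hyperplanes, and is closed under parallelism and under $(E,F)\mapsto\mathfrak g_E(F)$. It is a *factor system* if the number of its members containing a vertex is uniformly bounded. By cocompactness, it suffices that this number be finite at each vertex.

Consider the following conditions on the action.

**(R) Rotational.** There is an integer $r\ge1$ and, for each hyperplane $b$, a finite-index subgroup $K_b\le\operatorname{Stab}(b)$ with the following property. If $k\in K_b$, at least $r$ hyperplanes separate the hyperplane $h$ from $b$, and $N(kh)$ meets $N(h)$, then $kh=h$.

**(W) Weak finite height.** Let $K$ be a hyperplane stabiliser and $\{g_i\}_{i\in I}$ an infinite subset of $G$. If $K\cap\bigcap_{i\in J}K^{g_i}$ is infinite for every finite $J\subset I$, then $K\cap K^{g_i}=K\cap K^{g_j}$ for some $i\ne j$.

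**(N) Noetherian intersection of conjugates.** Let $K$ be a hyperplane stabiliser and let $g_1,g_2,\dots\in G$ be distinct. If the groups $K\cap\bigcap_{i\le n}K^{g_i}$ are all infinite, then from some $n$ on they are all commensurable.

**(E) Essential index.** There is $\zeta$ such that $[\operatorname{Stab}(\widehat F):\operatorname{Stab}(F)]\le\zeta$ for all $F\in\mathfrak F$.

Here $\widehat F$ is the *essential core* of Caprace and Sageev [3, §3]. It is a $\operatorname{Stab}(F)$-invariant convex subcomplex of $F$ crossed by exactly the essential hyperplanes of $F$. A hyperplane $h$ is *essential* in $F$ if $F$ has points arbitrarily far from $h$ on both sides. When there are inversions, we allow cores to lie in the cubical subdivision, and read statements about cores there. Our arguments work for any choice of cores.

Condition (R) with $r=2$ covers both versions of "rotational" in [4], that of the introduction and that of Definition 4.1. Section 6 comments on the wording of the latter.

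**Theorem A** (Hagen–Susse [4, Theorem A]). *Suppose that the action of $G$, or of a finite-index subgroup, satisfies (R), or (W), or both (N) and (E). Then $\mathfrak F$ is a factor system. Hence $X$ is a hierarchically hyperbolic space and $G$ is a hierarchically hyperbolic group.*

*Conversely, if $\mathfrak F$ is a factor system, then the action satisfies (N) and (E).*

The family $\mathfrak F$ depends only on $X$. So it is $G$-invariant, and in proving that it is a factor system we may replace $G$ by the finite-index subgroup. As in [4], the sentence beginning "Hence" follows from a theorem of Behrstock, Hagen and Sisto: if $G$ acts properly and cocompactly on a CAT(0) cube complex with an invariant factor system, then the complex and the group are hierarchically hyperbolic ([1, Remark 13.2]; see also [2]).

### Previous work

Factor systems were introduced in [1] and constructed there for virtually compact special actions. Theorem A was proved in [4], and I know of no other proof in the literature. Shepherd [6] constructed a proper cocompact cube complex with no factor system, so some hypothesis is needed. Park [5] describes factor systems by intersections of links in the crossing graph, subject to a uniform bound on the length of chains.

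### What is new

The contribution is the proof. It is organised around the following criterion, which assumes no uniform bound. For a set $T$ of hyperplanes, let $T^\perp$ be the set of hyperplanes that cross every element of $T$. No hyperplane crosses itself.

**Theorem B.** *The hyperclosure is a factor system if and only if the following holds.*

**(C)** *For every sequence of hyperplanes $h_1,h_2,\dots$, the sets $\{h_1,\dots,h_n\}^\perp$ are eventually constant.*

Working with sets of hyperplanes removes the long steps of [4].

| Step in [4] | Replacement here |
|---|---|
| Double induction for cocompactness (Proposition 2.7) | One pigeonhole argument |
| Orthogonal complements of subcomplexes, and closure of $\mathfrak F$ under them (§§3, 5) | The formal identity $T^{\perp\perp\perp}=T^\perp$, and a direct check of (C) |
| König's lemma and the limiting argument (Lemma 2.9, §6) | A maximal counterexample |
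| Uniform counting and complexes of groups in the rotational case (§4.1) | One induction on distance |

The idea of combining cocompact stabilisers, chains and orthogonality is due to Hagen and Susse, and the way (W), (N) and (E) are applied in Section 4 follows them. The link description of $\mathfrak F$ is the viewpoint of [5]. Lemma 2 adapts the standard proof that hyperplane stabilisers act cocompactly. The passage from descending to ascending chains is the familiar one for centralisers in a group. No result of [4] or [5] is used.

## 2. Links and cocompactness

Let $d$ be the graph metric on vertices. For a convex subcomplex $F$, let $W(F)$ be the set of hyperplanes crossing $F$, and $W(x|F)$ the set separating the vertex $x$ from $F$. For a hyperplane $h$, put $W(x|h)=W(x|N(h))$ and $d(x,h)=d(x,N(h))$. We use the following standard facts; see [1, §2].

* A geodesic from $x$ to $y$ crosses exactly the hyperplanes separating them, once each. This set and $x$ determine $y$. For $y=\mathfrak g_F(x)$, the set is $W(x|F)$.
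* The projection $\mathfrak g_E(F)$ is convex, and $W(\mathfrak g_E(F))=W(E)\cap W(F)$.
* The carrier $N(h)$ and the two combinatorial hyperplanes $h^\pm\subset N(h)$ are convex, and $W(h^\pm)=\{h\}^\perp$.

Suppose $W(E)\subseteq W(F)$. A hyperplane separating one vertex of $E$ from $F$ does not cross $E$, so it separates all of $E$ from $F$. Thus

$$W(E)\subseteq W(F)\ \Longrightarrow\ W(y|F)\text{ is the same for all vertices }y\in E.\tag{1}$$

If moreover $E$ meets $F$, then this set is empty, so $E\subseteq F$. This has three consequences. Parallel subcomplexes that meet are equal. A proper inclusion $E\subsetneq F$ gives $W(E)\subsetneq W(F)$. Finally, $E\cap F=\mathfrak g_E(F)$ whenever $E\cap F\neq\emptyset$.

The operation $\perp$ reverses inclusions and satisfies $T\subseteq T^{\perp\perp}$. Therefore

$$T^{\perp\perp\perp}=T^\perp.\tag{2}$$

For a finite set $S$ of hyperplanes, let $G_S$ be the subgroup preserving each halfspace of each $h\in S$. It has finite index in $\bigcap_{h\in S}\operatorname{Stab}(h)$. Given a sequence of hyperplanes $h_1,h_2,\dots$, we always write

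$$S_n=\{h_1,\dots,h_n\},\qquad F_0=X,\qquad F_n=\mathfrak g_{F_{n-1}}(h_n^+).$$

Then $F_0\supseteq F_1\supseteq\cdots$ are members of $\mathfrak F$, we have $W(F_n)=S_n^\perp$, and $G_{S_n}$ preserves $F_n$.

**Lemma 1.** *A convex subcomplex $F$ lies in $\mathfrak F$ if and only if $W(F)=S^\perp$ for some finite set $S$.*

*Proof.* The subcomplexes with this property include $X$ (take $S=\emptyset$) and the combinatorial hyperplanes. They are closed under parallelism and projection, so they include all of $\mathfrak F$. Conversely, if $W(F)=\{h_1,\dots,h_n\}^\perp$, then $F$ is parallel to $F_n$. ∎

**Lemma 2.** *Let $S$ be a finite set of hyperplanes.*

*(a) For each $R$, the group $G_S$ has finitely many orbits on*
$$Y(S,R)=\{y\in X^{(0)}: d(y,h)\le R\text{ for all }h\in S\}.$$

*(b) If $W(F)=S^\perp$, then $G_S\cap\operatorname{Stab}(F)$ acts cocompactly on $F$. In particular, $G_{S_n}$ acts cocompactly on $F_n$.*

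*(c) If $F\in\mathfrak F$, then each vertex lies in only finitely many translates of $F$.*

*Proof.* (a) Let $n=|S|$. Consider tuples consisting of a vertex and $n$ halfspaces whose hyperplanes are within distance $R$ of it. By local finiteness and cocompactness, they fall into finitely many $G$-orbits. Fix a halfspace for each $h\in S$. Then each $y\in Y(S,R)$ gives such a tuple, and an element of $G$ carrying one of these tuples to another lies in $G_S$.

(b) By (1), $d(\cdot,h)$ is constant on the vertices of $F$ for each $h\in S$. So these vertices lie in some $Y(S,R)$. If $g\in G_S$ carries one of them to another, then $gF$ meets $F$ and is parallel to it, so $gF=F$. Now apply (a).

(c) By Lemma 1 and (b), $F^{(0)}=\operatorname{Stab}(F)\cdot D$ for a finite set $D$. Every translate containing a vertex $x$ can therefore be written as $gF$ with $x\in gD$. By properness there are finitely many such $g$. ∎

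## 3. Proof of Theorem B

Suppose each vertex lies in at most $\xi$ members of $\mathfrak F$. Given a sequence $(h_n)$, the complexes $F_0,\dots,F_n$ share a vertex for every $n$. So the descending sequence $(F_n)$ takes at most $\xi$ values and is eventually constant. This gives (C).

Now assume (C). There are countably many hyperplanes, so every set $T^\perp$ equals $S^\perp$ for some finite $S\subseteq T$. The family of all sets $T^\perp$ has no infinite strictly descending chain: otherwise, listing the corresponding finite sets one after another would violate (C). By (2), $\perp$ is an order-reversing involution of this family, so there is no infinite strictly ascending chain either. Hence $(\mathfrak F,\subseteq)$ satisfies both chain conditions. Also, taking $T$ to be the set of all hyperplanes gives $T^\perp=\emptyset$, so every single vertex belongs to $\mathfrak F$ by Lemma 1.

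Call a member of $\mathfrak F$ *crowded* if infinitely many members contain it. If $\mathfrak F$ is not a factor system, then some vertex is crowded. By the ascending chain condition, there is a maximal crowded member $F$.

Let $y$ be a vertex with $d(y,F)=1$. The members containing $F\cup\{y\}$ are closed under pairwise intersection, so by the descending chain condition there is a least one. It properly contains $F$, so it is not crowded. Thus only finitely many members contain $F\cup\{y\}$.

Every member properly containing $F$ is connected, so it contains such a vertex $y$. By Lemma 2(b), these vertices fall into finitely many $\operatorname{Stab}(F)$-orbits. Hence the members containing $F$ lie in finitely many $G$-orbits. By Lemma 2(c), only finitely many members contain $F$, a contradiction. ∎

## 4. Conditions (W), (N) and (E)

### Sufficiency

Suppose $\mathfrak F$ is not a factor system. By Theorem B, after deleting redundant terms, we obtain an infinite sequence $(h_n)$ such that, for each $n$, some hyperplane crosses $h_1,\dots,h_{n-1}$ but not $h_n$. This property passes to subsequences, and there are finitely many orbits of hyperplanes. So we may assume $h_n=g_nh_1$, with $g_1=1$. The $h_n$ are distinct, and hence so are the $g_n$.

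The sets $S_n^\perp$ strictly decrease, so each is infinite. A set with finitely many orbits has only finitely many invariant subsets. Therefore:

> $(*)$ No subgroup of $G$ preserves, and has finitely many orbits on, infinitely many of the sets $S_n^\perp$.

Put $K=\operatorname{Stab}(h_1)$ and $P_n=\bigcap_{i\le n}K^{g_i}$. Both $P_n$ and $\operatorname{Stab}(F_n)$ preserve $S_n^\perp=W(F_n)$ and contain $G_{S_n}$. By Lemma 2(b), both have finitely many orbits on $S_n^\perp$. In particular, every $P_n$ is infinite.

**Assume (W).** The subgroups $K\cap K^{g_n}$ take only finitely many values, since a subsequence with distinct values would violate (W). So $P_n$ is eventually constant, contradicting $(*)$.

**Assume (N) and (E).** By (N), there is $m$ such that $G_{S_n}$ has finite index in $G_{S_m}$ for all $n\ge m$. For such $n$, the group $G_{S_n}$ acts cocompactly on both $F_n$ and $F_m$. These complexes are thus at finite Hausdorff distance, so they have the same essential hyperplanes. Hence $\widehat F_n$ is parallel to $\widehat F_m$.

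By cocompactness, $F_m$ lies within some distance $\rho$ of $\widehat F_m$. Fix a vertex $z\in\widehat F_m$. Since $\widehat F_n\subseteq F_m$, (1) gives $d(z,\widehat F_n)\le\rho$ for all $n\ge m$. Balls are finite, and parallel subcomplexes that meet are equal. So a single complex $C$ equals $\widehat F_n$ for infinitely many $n$.

The group $\operatorname{Stab}(C)$ contains $\operatorname{Stab}(F_n)$ for these $n$, so it acts properly and cocompactly on $C$. It is therefore finitely generated, and has only finitely many subgroups of index at most $\zeta$. By (E), one subgroup equals $\operatorname{Stab}(F_n)$ for infinitely many $n$, contradicting $(*)$. ∎

### Necessity

Suppose each vertex, and hence each point, lies in at most $\xi$ members of $\mathfrak F$. For $F\in\mathfrak F$, all $\operatorname{Stab}(\widehat F)$-translates of $F$ contain $\widehat F$. So there are at most $\xi$ of them, which gives (E).

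For (N), take any sequence of hyperplanes $(h_n)$. As in Section 3, $F_n$ equals a fixed $F$ for all large $n$. Then $G_{S_n}$ acts cocompactly on $F$, so by properness it has finite index in $\operatorname{Stab}(F)$. Thus $\bigcap_{i\le n}\operatorname{Stab}(h_i)$ is commensurable with $\operatorname{Stab}(F)$ for all large $n$. Applied to the sequence $h,g_1h,g_2h,\dots$, this gives (N). ∎

## 5. Rotational actions

Assume (R) and fix a vertex $x$. We show directly that only finitely many members of $\mathfrak F$ contain $x$.

At most $\dim X$ hyperplanes can pairwise cross. By Ramsey's theorem, there is $R$ such that any $R$ hyperplanes include $r+1$ pairwise disjoint ones. When $d(x,h)\ge R$, apply this to the first $R$ hyperplanes crossed by a shortest path from $x$ to $N(h)$, and let $b$ be the earliest of the $r+1$. This proves:

> $(\dagger)$ If $d(x,h)\ge R$, then some $b\in W(x|h)$ with $d(x,b)<R$ is separated from $h$ by at least $r$ hyperplanes.

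Given $F\in\mathfrak F$ containing $x$, put

$$T=W(F)^\perp,\qquad S=\{h\in T: d(x,h)<R\},\qquad L=G_S\cap\bigcap_{b\in S}K_b.$$

There are only finitely many possibilities for the finite set $S$. The group $L$ depends only on $S$ and has finite index in $G_S$. By Lemma 1 and (2), $W(F)=T^\perp$.

Let $h\in T$. By (1), $W(y|h)=W(x|h)$ for every vertex $y\in F$. Moreover,

$$v\in W(x|h)\ \Longrightarrow\ v\in T\ \text{ and }\ d(x,v)<d(x,h).\tag{3}$$

Indeed, $v$ separates $F$ from $N(h)$. Every hyperplane in $W(F)$ meets both $F$ and $N(h)$, so it crosses $v$. The inequality holds because a shortest path from $x$ to $N(h)$ crosses $v$.

**Claim.** *If $k\in L$ and $kF$ meets $F$, then $kF=F$.*

Choose a vertex $y\in F$ with $ky\in F$. We prove that $kh=h$ for all $h\in T$, by induction on $d(x,h)$. If $d(x,h)<R$, then $h\in S$, so $kh=h$. Otherwise, by (3) and induction, $k$ preserves each hyperplane in $W(x|h)=W(y|h)$. Hence

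$$W(ky|kh)=k\,W(y|h)=W(y|h)=W(ky|h).$$

So $ky$ has the same gate in $N(kh)$ as in $N(h)$, and these carriers meet. The hyperplane $b$ given by $(\dagger)$ lies in $S$ by (3), so $k\in K_b$. Now (R) gives $kh=h$, completing the induction. Thus $k$ preserves $T^\perp=W(F)$, so $kF$ is parallel to $F$. Since they meet, they are equal, and the claim follows.

By the claim, $F^{(1)}$ is the component containing $x$ of the graph $L\cdot F^{(1)}$. This is an $L$-invariant subgraph of the graph spanned by $Y(S,R)$. By Lemma 2(a) and local finiteness, the latter graph has finitely many $L$-orbits of vertices and edges, and hence finitely many $L$-invariant subgraphs. So each $S$ arises from only finitely many $F$.

This completes the proof of Theorem A. ∎

## 6. A remark on the definition of rotational

Definition 4.1 of [4] asks that $N(h)$ and $N(kh)$ be "equal or disjoint". We have read "equal" as $kh=h$, as do the introduction and the proofs of [4]. Distinct hyperplanes can have the same carrier, and the following variant of Shepherd's example shows that the theorem would be false if this were allowed. The example is not used above.

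Wise's six-square complex [7, §2] gives a group $\Gamma$ acting freely and cocompactly on a product of trees $T_1\times T_2$, preserving the factors. It has a horizontal and a vertical edge loop with no commuting nonzero powers. Let $\ell\times\{p\}$ be a line covering the horizontal loop. Its translates are equal or disjoint. By [6, Lemma 2.1], the intersections $\ell\cap g\ell$, for $g\in\Gamma$, include arbitrarily long finite segments through one vertex.

Form $T_i'$ by replacing each vertex $v$ of $T_i$ with a cube $[0,1]^{\deg v}$, attaching the incident edges at the distinct unit vectors. Let $\ell'\subset T_1'$ be the preimage of $\ell$, and let $p'$ be the origin of the cube at $p$. For each translate $M$ of the convex subcomplex $\ell'\times\{p'\}$, attach $M\times[0,1]$ to $T_1'\times T_2'$ along $M\times\{0\}$.

The result is a CAT(0) cube complex on which $\Gamma$ acts properly and cocompactly. Each carrier is either some $M\times[0,1]$, or the preimage of a maximal new cube or an old edge under the natural projection to $T_1'$ or $T_2'$. So any two carriers in one orbit are equal or disjoint. However, each $M$ is a combinatorial hyperplane, and infinitely many distinct projections $\mathfrak g_M(gM)$ share a vertex. Thus the hyperclosure is not a factor system.
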